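\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Exit times and the moduli of polynomial-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Blokh--Oversteegen--Timorin inequality, which
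bounds the modulus of a polynomial-like restriction of a polynomial in terms of
the periodic cuts attached to its filled Julia set. All terms of the inequality,
including those from bounded Fatou domains, come from one length--area estimate
on a region lying between two exit times. The same argument bounds the period of
an attached cut with no preliminary univalence lemma.
\end{abstract}

\maketitle

\section{Introduction}
The classical facts that we use are stated in the Appendix
(Section~\ref{s:apx}). We write $\HH$ for the upper half-plane and $|Z|$ for the
number of elements of a set $Z$. Fix a polynomial $P$ of degree $D>1$ whose
filled Julia set $K_P$ is connected. Fix also a polynomial-like (PL) restriction
$P:U_1\to U_0$, with filled Julia set $K^*$. The restriction may have degree one,
and $K^*$ may be disconnected.

\subsection{Cuts and wedges}\label{ss:cuts}
The terminology comes from \cite{BOT}. A \emph{cut} $\Gamma=R\cup L\cup\{a\}$
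consists of two distinct external rays and their common landing point $a$, the
\emph{vertex}. It is oriented from $R$ to $L$, and its \emph{wedge} $W_\Gamma$ is
the component of $\C\sm\Gamma$ on its left. The cut is \emph{attached} to $K^*$
if $a\in K^*$ and $W_\Gamma\cap K^*=\varnothing$, that is, if
\begin{equation}\label{e:att}
\ol{W_\Gamma}\cap K^*=\{a\}.
\end{equation}
A cut is \emph{periodic} of period $s$ if its rays have minimal period $s$. In
this case $P(\Gamma)$ is a cut, oriented from $P(R)$ to $P(L)$. Since $P$ is
conformal near $a$, it takes the points of $W_\Gamma$ close to $a$ into
$W_{P(\Gamma)}$.

\subsection{The modulus of a PL map}
The quantity to be estimated is $\mu=\md(U_0\sm\ol U_1)$.

\begin{dfn}\label{d:legal}
For a cut $\Gamma$ attached to $K^*$, the \emph{core component} $\Delta_\Gamma$
is the component of $W_\Gamma\cap U_1$ that contains all points of $W_\Gamma$
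close to the vertex. A finite $P$-invariant set $\Zc$ of periodic cuts attached
to $K^*$ is \emph{legal} if its wedges are pairwise disjoint and $P$ is univalent
on each of its core components.
\end{dfn}

\begin{dfn}\label{d:acc}
Let $\Zc$ be legal. Denote by $\Cf$ the set of external rays that lie in a wedge
$W_\Gamma$, $\Gamma\in\Zc$, and land at its vertex. Denote by $\Bf$ the set of
periodic accesses to the vertex of a wedge $W_\Gamma$, $\Gamma\in\Zc$, from
bounded Fatou domains contained in that wedge.
\end{dfn}

Let $\alpha\in\Bf$ be an access of period $m_\alpha$ from a domain $\Omega$.
Choose a Riemann map $\phi:\HH\to\Omega$ under which $\alpha$ corresponds to $0$.
Then $B=\phi^{-1}\circ P^{m_\alpha}\circ\phi$ is a real rational function fixing
$0$. The \emph{conjugate multiplier} $\lambda^*_\alpha=B'(0)$ exceeds $1$ and
depends only on the cycle of $\alpha$ (Section~\ref{ss:acc}).

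We give a new proof of the main theorem of Blokh, Oversteegen and Timorin.

\begin{thm}[{\cite[Theorem 1.7]{BOT}}]\label{t:main}
For every legal set of cuts $\Zc$,
\begin{equation}\label{e:main}
\frac1{\md(U_0\sm\ol U_1)}\ \ge\ \frac{\pi(|\Zc|+|\Cf|)}{\log D}
+\sum_{\alpha\in\Bf}\frac{m_\alpha\pi}{\log\lambda^*_\alpha}.
\end{equation}
\end{thm}

An access of period $m$ from infinity has conjugate multiplier $D^m$. Thus the
right-hand side is also the sum of $m_\alpha\pi/\log\lambda^*_\alpha$ over $\Bf$,
$\Cf$ and the rays $R$ of the cuts, which is the other form given in \cite{BOT}.
Dropping $\Bf$ and $\Cf$ gives \cite[Theorem 1.4]{BOT}.

\subsection{Further discussion}
Theorem~\ref{t:main} is an analog of the Pommerenke--Levin--Yoccoz (PLY)
inequality \cite{Pom86,Lev91,Hub93,Pet93}. The only earlier proof that we know is
the one in \cite{BOT}. The upper bounds on moduli in \cite{BLOT} and \cite{BOT26}
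are different statements, about satellite renormalizations and disconnected Julia
sets respectively.

The proof in \cite{BOT} works with closed curves going \emph{around}
$U_0\sm\ol U_1$. An intersection count extracts from them arcs that cross the
wedges, and these are subdivided among the accesses. The resulting curve families
are pulled back along each cycle and compared, through the parallel law, with
quotient annuli whose moduli are given by \cite{Pet93}. The series law then
collects the estimates.

We use instead one explicit family of curves going \emph{across} the annulus. The
curves start at the vertices and are parameterized so that $P$ adds $1$ to the
time. We keep the part of each curve between its first exit from $U_1$ and its
first exit from $U_0$. On average this part takes time exactly $1$, and the
Cauchy--Schwarz inequality gives \eqref{e:main}. No quotient surface is needed,
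and it does not matter how $\partial U_0$ and $\partial U_1$ meet the cuts or the
Fatou domains.

Several ingredients are borrowed. Linearizing coordinates on accesses, and
length--area estimates in them, belong to the proofs of the PLY inequality. Our
two strips for each ray correspond to the side annuli of \cite{BOT}, and the
telescoping sum in Lemma~\ref{l:area} does the job of the summation trick there.
Pulling back an arc to find a point of $K^*$ in a wedge is an idea from the proof
of \cite[Lemma 3.2]{BOT}. What we add is the region between the exit times,
together with Lemmas~\ref{l:area} and~\ref{l:inj}.

\subsection{Bounded geometry implies bounded combinatorics}
The next statement has no legality assumption.

\begin{thm}[{\cite[Theorem 1.9]{BOT}}]\label{t:period}
If a cycle of cuts of period $s$ is attached to $K^*$, then
$s\le \log D/(\pi\mu)$.
\end{thm}

In \cite{BOT} it is deduced from Theorem~\ref{t:main} and two topological lemmas
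on univalence, and is then applied to slices of cubic polynomials. Our argument
gives it directly.

\subsection{Plan of the paper}
Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and
Theorem~\ref{t:period} in Section~\ref{s:app}. The background is collected in
Section~\ref{s:apx}.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}
A bounded Fatou domain meets no cut. Hence, by Section~\ref{ss:cuts}, the set
$\Bf$ is a union of cycles of accesses. It suffices to prove \eqref{e:main} with
$\Bf$ replaced by any finite union of these cycles, so we take $\Bf$ finite. Let
$H$ be the right-hand side of \eqref{e:main}. We must show that $\mu H\le1$.

\subsection{Strips}\label{ss:strips}
We define a holomorphic map $\psi$ on a disjoint union of horizontal strips of
total height $H$. The strips are of two kinds.

\smallskip
\emph{Outer strips.} Let $\Phi:\HH\to\C\sm K_P$ be the covering given by the
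B\"ottcher coordinate (Section~\ref{ss:rays}). It satisfies
$P(\Phi(w))=\Phi(Dw)$ and maps the vertical half-line over $\theta$ to the
external ray $R(\theta)$.

Call a pair $(\theta,\pm)$, where $\theta\in\R/\Z$, a \emph{side} if there is
$\Gamma\in\Zc$ such that $R(\theta)$ lands at the vertex of $\Gamma$ and
$R(\theta\pm\varepsilon)\subset W_\Gamma$ for all small $\varepsilon>0$. The two
rays of a cut give one side each, with opposite signs, and a ray from $\Cf$ gives
two. As the wedges are disjoint, there are $2(|\Zc|+|\Cf|)$ sides. The rays
$R(\theta\pm\varepsilon)$ pass close to the vertex, so their images lie in
$W_{P(\Gamma)}$. Since $\theta$ is periodic, it follows that
$(\theta,\pm)\mapsto(D\theta,\pm)$ permutes the sides.

Put $h=\pi/(2\log D)$. To a side $(\theta,+)$ assign a copy of the strip
$0<\im\zeta<h$, and to a side $(\theta,-)$ a copy of the strip $h<\im\zeta<2h$. In
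both cases set
\[
\psi(\zeta)=\Phi(\theta+D^\zeta).
\]
Note that the sign of $\re D^\zeta$ is the sign of the side.

\smallskip
\emph{Inner strips.} Pick an access $\alpha$ in each cycle of $\Bf$. Let $\phi$
and $B$ be as in the Introduction, and write $m=m_\alpha$,
$\lambda=\lambda^*_\alpha$. The Poincar\'e function $\Lambda$ of $B$ at $0$ maps
$\HH$ to $\HH$ and satisfies $\Lambda(\lambda w)=B(\Lambda(w))$ and
$\Lambda(w)=w+O(w^2)$ (Section~\ref{ss:lin}). To the access $P^j(\alpha)$, where
$0\le j<m$, assign a copy of the strip $0<\im\zeta<m\pi/\log\lambda$, and set
\[
\psi(\zeta)=P^j\circ\phi\circ\Lambda\bigl(\lambda^{(\zeta-j)/m}\bigr).
\]
By the functional equation, this formula gives the same map for $j=m$ as for
$j=0$.

\smallskip
Write the disjoint union of all strips as $S=\R\times Y$, with $\zeta=x+iy$. Here
$Y$ is a disjoint union of finitely many intervals of total length $H$. Let
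$\sigma:Y\to Y$ move the interval of each side or access to the interval of its
image, without changing the coordinate $y$. Then $\sigma$ preserves length, and
$\sigma^N=\mathrm{id}$ for some $N\ge1$. Put $F(x,y)=(x+1,\sigma y)$. The map
$\psi:S\to\C$ has the following properties:
\begin{enumerate}
\item[(a)] $P\circ\psi=\psi\circ F$;
\item[(b)] as $x\to-\infty$ with $y$ fixed, $\psi(x,y)$ tends to the vertex of
the corresponding side or access;
\item[(c)] $\psi(S)\cap K^*=\varnothing$.
\end{enumerate}
Indeed, (a) is read off the formulas, and (b) follows from Lindel\"of's theorem.
Property (c) holds because outer strips map into $\C\sm K_P$ and inner strips map
into the wedges.

\subsection{Exit times}
For $k=0,1$ and $y\in Y$, set
\[
t_k(y)=\inf\{x\in\R\mid\psi(x,y)\notin U_k\}.
\]
By (b), we have $-\infty<t_1\le t_0\le+\infty$. These functions are Borel, since
$\{t_k\le c\}$ is the projection of a closed, hence $\sigma$-compact, subset of
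$S$. The map $P$ takes $U_1$ to $U_0$ and $\partial U_1$ to $\partial U_0$, so (a)
gives
\begin{equation}\label{e:shift}
t_0(\sigma y)=t_1(y)+1.
\end{equation}

\begin{lem}\label{l:area}
The exit times are finite, and the set
\[
Q=\{(x,y)\in S\mid t_1(y)<x<t_0(y)\}
\]
has area $H$.
\end{lem}

\begin{proof}
Suppose that $t_0(y)=\infty$. Using \eqref{e:shift} and $t_1\le t_0$ repeatedly,
we get $t_1=\infty$ on the whole $\sigma$-cycle of $y$. The $\psi$-images of the
corresponding lines form a $P$-invariant subset of $U_1$. This subset lies in
$K^*$, contrary to (c).

Now \eqref{e:shift} gives $t_0-t_1=1+t_0-t_0\circ\sigma$, whence
\[
\sum_{j=0}^{N-1}(t_0-t_1)(\sigma^jy)=N .
\]
Each term is nonnegative and has integral $\area(Q)$ over $Y$. Therefore
$N\area(Q)=NH$.
\end{proof}

\subsection{Injectivity}
Our curves cannot meet before they leave $U_0$.

\begin{lem}\label{l:inj}
The map $\psi$ is injective on $E=\{(x,y)\in S\mid x<t_0(y)\}$.
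\end{lem}

\begin{proof}
Let $p,q\in E$ and $\psi(p)=\psi(q)$. Inner strips map into $K_P$ and outer strips
map into its complement, so there are two cases.

\smallskip
\emph{Inner strips.} A bounded Fatou domain lies in at most one of the wedges and
has at most one access to its vertex. Hence $p$ and $q$ lie in the same strip, and
so do $F^{-1}p$ and $F^{-1}q$. The strip of the latter two points maps into some
wedge $W_\Gamma$. By \eqref{e:shift}, both points satisfy $x<t_1(y)$. Thus they
belong to $E$, and the horizontal half-lines to their left map into
$W_\Gamma\cap U_1$. By (b), these half-lines map into $\Delta_\Gamma$, where $P$ is
univalent. So (a) yields $\psi(F^{-1}p)=\psi(F^{-1}q)$.

By induction, $\psi(F^{-n}p)=\psi(F^{-n}q)$ for all $n\ge0$. For suitable $n$, both
points lie as far to the left as we wish in a strip with $j=0$. There $\psi$ is
injective, because $\Lambda$ is injective near $0$. Hence $p=q$.

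\smallskip
\emph{Outer strips.} Let $\zeta,\zeta'$ be the coordinates of $p,q$. The arguments
of their sides have real representatives $\theta,\theta'$ such that
\[
w:=\theta+D^\zeta=\theta'+D^{\zeta'}.
\]
If $\theta=\theta'$, then $\zeta=\zeta'$ and $p=q$. Suppose instead that, say,
$\theta<\theta'$. Then $\re D^\zeta>0$ or $\re D^{\zeta'}<0$. The two possibilities
are symmetric, so assume the first. Then $(\theta,+)$ is a side; let $\Gamma$ be
its cut and $a=\Phi(\theta)$ its vertex.

Consider the broken line $T=[\theta,w]\cup[w,\theta']$. Since $p,q\in E$, its image
$\Phi(T)$ is a path in $U_0$ joining two vertices. Let $n$ be a positive multiple
of the period of $\theta$, and shrink $T$ towards $\theta$:
\[
T_n=\theta+D^{-n}(T-\theta),\qquad \theta_n=\theta+D^{-n}(\theta'-\theta).
\]
Each of the paths $C_k=P^k(\Phi(T_n))$ contains the point $P^k(a)\in U_1$. As
$D^nT_n$ is an integer translate of $T$, we have $C_n=\Phi(T)\subset U_0$. If
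$C_{k+1}\subset U_0$, then $C_k$ misses $\partial U_1$, and so
$C_k\subset U_1\subset U_0$. Thus $C_{n-1},\dots,C_0$ all lie in $U_1$.

The orbit of $\Phi(\theta_n)\in C_0$ therefore stays in $U_1$ until it reaches the
vertex $\Phi(\theta')\in K^*$. Hence $\Phi(\theta_n)\in K^*$. For large $n$ the ray
$R(\theta_n)$ lies in $W_\Gamma$, so by \eqref{e:att} it lands at $a$. This is
impossible, since only finitely many rays land at $a$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:end}
Let $\rho(z)|dz|$ be the conformal metric that makes $U_0\sm\ol U_1$ a flat
cylinder of circumference $1$ and height $\mu$, and put $\rho=0$ elsewhere. Its
area is $\mu$. Set $\tilde\rho=(\rho\circ\psi)\,|\psi'|$.

Each horizontal segment of $Q$ maps to a curve that joins $\partial U_1$ to
$\partial U_0$, so it has $\tilde\rho$-length at least $\mu$. By
Lemma~\ref{l:inj}, we have $\iint_Q\tilde\rho^{\,2}\le\mu$. The Cauchy--Schwarz
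inequality and Lemma~\ref{l:area} give
\[
(\mu H)^2\le\Bigl(\iint_Q\tilde\rho\,dx\,dy\Bigr)^2
\le\area(Q)\iint_Q\tilde\rho^{\,2}\,dx\,dy\le H\mu .
\]
Hence $\mu H\le1$. \qed

\section{An application}\label{s:app}

\begin{proof}[Proof of Theorem \ref{t:period}]
Let $\Zc$ be the cycle of a cut $R\cup L\cup\{a\}$, and repeat
Section~\ref{s:proof} with outer strips only. For these strips, univalence on the
core components was never used, and disjointness of the wedges served only to
count the sides. In the present case the $s$ rays $P^j(R)$ give $s$ sides of one
sign, and the $s$ rays $P^j(L)$ give $s$ sides of the other. So the total height
$H$ of the strips is at least $2sh=\pi s/\log D$, and $\mu H\le1$ as in
Section~\ref{ss:end}.
\end{proof}

\section{Appendix: background material}\label{s:apx}

\subsection{Polynomial-like maps and moduli}
A \emph{PL restriction} of $P$ \cite{DH} is a proper map $P:U_1\to U_0$, where
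$U_0$, $U_1$ are Jordan disks and $\ol U_1\subset U_0$. Properness gives
$P(\partial U_1)\subset\partial U_0$. The set $K^*$ consists of the points whose
orbits never leave $U_1$. The annulus $U_0\sm\ol U_1$ is conformally equivalent to
a unique flat cylinder of circumference $1$, whose height is by definition the
\emph{modulus}. For moduli and the length--area method, see
\cite[Chapter 4]{Ahl}.

\subsection{Lindel\"of's theorem}
Let $f$ be holomorphic in $\HH$ and bounded near $b\in\R$. If $f$ has a limit along
some curve in $\HH$ ending at $b$, then $f$ has the same non-tangential limit at
$b$; see \cite[Chapter 4]{Pom92}.

\subsection{External rays}\label{ss:rays}
We refer to \cite[\S9, \S18]{Mil}. As $K_P$ is connected, there is a conformal map
$\beta$ of the punctured unit disk onto $\C\sm K_P$ with
$P(\beta(z))=\beta(z^D)$. Put $\Phi(w)=\beta(e^{2\pi iw})$. Then $\Phi(w)=\Phi(w')$
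if and only if $w-w'\in\Z$. The \emph{external ray} $R(\theta)$ is
$\{\Phi(\theta+it)\mid t>0\}$.

For rational $\theta$ this ray lands, and we write $\Phi(\theta)$ for its landing
point. By Lindel\"of's theorem, $\Phi$ is then continuous on every segment
$[\theta,w]$ with $w\in\HH$. A periodic ray lands at a repelling or parabolic
periodic point. Only finitely many rays land at that point, and they all have the
same period.

\subsection{Accesses and conjugate multipliers}\label{ss:acc}
This subsection explains why the terms of \eqref{e:main} are well defined; compare
\cite{Pom86,Pet93,BOT}.

Let $\Omega$ be a bounded Fatou domain and $\phi:\HH\to\Omega$ a Riemann map. An
\emph{access} to $a\in\partial\Omega$ is a homotopy class of curves in $\Omega$
that start at a base point and land at $a$. Accesses to $a$ correspond bijectively
to the points of $\R\cup\{\infty\}$ where $\phi$ has non-tangential limit $a$ (see,
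e.g., \cite{BFJK}). There is at most one access to $a$. Indeed, two of them would
be represented by arcs forming a Jordan curve in $\Omega\cup\{a\}$. By the maximum
principle, the inside of this curve lies in $K_P$, hence in $\Omega$, and the arcs
are homotopic.

Choose Riemann maps for all domains in the cycle of $\alpha\in\Bf$ so that each
access corresponds to $0$. In these coordinates each step of $P$ is a proper
self-map of $\HH$, hence a real rational function. It fixes $0$ and has positive
derivative there. The number $\lambda^*_\alpha$ is the product of these
derivatives, so it depends only on the cycle.

Suppose that $\lambda^*_\alpha\le1$. Then $B^n\to0$ in $\HH$ by Julia's lemma and
the Denjoy--Wolff theorem. Take a segment from a point $w\in\HH$ to $B(w)$. Its
iterates have bounded hyperbolic length and form a curve ending at $0$. Their
$\phi$-images have Euclidean diameters tending to zero. So the image curve
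accumulates only at fixed points of $P^{m_\alpha}$, and therefore lands. By
Lindel\"of's theorem, it lands at the vertex $a$. The orbit of $\phi(w)$ thus
converges to the cycle of $a$, and so eventually lies in $K^*$. But this orbit is
contained in the wedges, contrary to \eqref{e:att}. Hence $\lambda^*_\alpha>1$.

\subsection{Linearization}\label{ss:lin}
Let $B$ be a rational function with $B(0)=0$ and $\lambda=B'(0)>1$. There is a
unique meromorphic function $\Lambda$ on $\C$, the \emph{Poincar\'e function}, with
$\Lambda(0)=0$, $\Lambda'(0)=1$ and $\Lambda(\lambda w)=B(\Lambda(w))$; see
\cite[\S8]{Mil}. If $B$ is real, then so is $\Lambda$, by uniqueness, and $\Lambda$
maps a small upper half-disk about $0$ into $\HH$. If also $B(\HH)\subset\HH$, the
functional equation gives $\Lambda(\HH)\subset\HH$.

\end{document}
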